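\documentclass[a4paper,DIV=12]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\seq}{\Longrightarrow}
\newcommand{\foc}[1]{\overset{#1}{\Longrightarrow}}
\newcommand{\grd}[1]{\langle #1\rangle}
\newcommand{\coprv}{\looparrowright}
\newcommand{\later}{{\blacktriangleright}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\fix}{\mathrm{fix}\,}
\newcommand{\eq}{\mathrm{eq}\,}
\newcommand{\bush}{\mathrm{bush}\,}

\begin{document}

\title{Conservativity First}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subtitle{A Short Soundness Proof for Coinductive Uniform Proofs}
\maketitle

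\begin{abstract}
Basold, Komendantskaya and Li showed that a Horn formula with a coinductive
uniform proof from a logic program is true in the greatest complete Herbrand
model of that program. We derive this theorem from a rule-by-rule induction
and the Knaster--Tarski theorem. We add the coinduction hypothesis to the
program and observe that, in the greatest model of the enlarged program, the
guard makes the new clause redundant. No invariant is extracted from the proof
tree, and the model is never approximated. The same argument shows that
coinductively proven lemmas are conservative.
\end{abstract}

\section{Introduction}

A set $P$ of Horn clauses determines a monotone operator $\Phi_P$ on sets of
finite and infinite ground atoms: $\Phi_P(I)$ collects the heads of the clause
instances whose bodies lie in $I$. Its greatest fixed point $\M_P$ is the
\emph{greatest complete Herbrand model} of $P$~\cite{Llo}. The
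\emph{coinductive uniform proofs} (CUP) of Basold, Komendantskaya and
Li~\cite{BKL} establish properties of this model by goal-directed search.
A proof of $\varphi$ may assume $\varphi$, provided that its first resolution
step uses a clause of $P$. Their main theorem~\cite[Sec.~5.3]{BKL} states that
this is sound for $H^g$-formulae, the Horn clauses that may contain guarded
fixed point terms:
\begin{equation}\label{eq:main}
  \text{if $\varphi$ is an $H^g$-formula and } \Sigma;P\coprv\varphi,
  \text{ then } \M_P\models\varphi .
\end{equation}

\paragraph{A Horn Clause Theory with Irregular Proofs}
The following program comes from type class inference~\cite{FKSP,FKH}.
\[
  \kappa_1:\ \eq\mathrm{int}
  \qquad\qquad
  \kappa_2:\ \forall x.\ \eq x\wedge\eq(\bush(\bush x))\to\eq(\bush x)
\]
To prove $\varphi=\forall x.\ \eq x\to\eq(\bush x)$, CUP assumes $\varphi$ and
$\eq c$ and resolves $\eq(\bush c)$ against $\kappa_2$. It then closes the
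subgoal $\eq(\bush(\bush c))$ by two nested uses of $\varphi$.

\medskip
\textbf{The problem. These steps cannot be replayed in $\M_P$, which is not yet
known to satisfy $\varphi$.}
The literature offers two remedies. The first is to build an \emph{explicit
invariant}. In~\cite[Sec.~5.3]{BKL}, every use of the hypothesis yields a
substitution, and the atoms of the proof are instantiated along all words in
these substitutions. An induction on words then shows that the result extends
to a post-fixed point of $\Phi_P$. The second is to \emph{approximate} $\M_P$
from above and verify $\varphi$ at every stage. This is done for a restricted
class of programs in~\cite{FKH}, and with ordinals and a modal logic
in~\cite[Sec.~5.4]{BKL}.

\subsection*{A New Route to Soundness}

We replay the proof in a model where the hypothesis holds by construction,
namely $X=\M_{P\cup\{\varphi\}}$. In the example, suppose that $\varphi$
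produces $\eq(\bush t)$ from $\eq t\in X$. Since $X$ is closed under
$\varphi$, it contains $\eq(\bush(\bush t))$, so $\kappa_2$ produces
$\eq(\bush t)$ as well. Thus $X$ is a fixed point of $\Phi_P$ alone, and
$X\subseteq\M_P$. The converse inclusion holds because adding a clause can only
enlarge the model. Hence $\M_P$ equals $X$ and satisfies $\varphi$.

The general proof is the same. Sections~\ref{sec:terms} and~\ref{sec:cup} recall
the syntax, and Sections~\ref{sec:semterms} and~\ref{sec:semform} set up the
semantics. The soundness argument is Section~\ref{sec:sound}.
Section~\ref{sec:later}, which is independent of it, treats the translation of
CUP into intuitionistic logic.

\subsection*{Originality of the Contribution}

The calculus and statement~\eqref{eq:main} are due to~\cite{BKL}. Our
contribution is the proof. We read a guarded goal $\grd\varphi$ as the inclusion
$\Phi_\varphi(I)\subseteq\Phi_P(I)$, and we prove the conservativity statement
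$\M_{P\cup\{\varphi\}}=\M_P$ first, so that soundness is a consequence.
In~\cite{BKL} the order is the opposite, and conservativity takes a second
argument, which uses an up-to technique and an extra assumption on the body of
$\varphi$. We use no lemma of~\cite{BKL}. The only external results are the
Knaster--Tarski theorem and the textbook continuous model of the typed
$\lambda$-calculus with recursion.

\section{Preliminaries: Terms and Formulae}\label{sec:terms}

Types are generated from a base type $\iota$ by $\to$. The \emph{first-order}
types are those of the form $\iota^n\to\iota$ with $n\ge 0$. Fix a signature
$\Sigma$ of function symbols with first-order types, and a set of predicate
symbols with arguments of type $\iota$. \emph{Terms} are simply typed
$\lambda$-terms over $\Sigma$, extended by $\fix x.M:\tau$ for $x:\tau$ and
$M:\tau$. \emph{Conversion} $\equiv$ is the congruence generated by
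\[
  (\lambda x.M)\,N\equiv M[N/x]
  \qquad\text{and}\qquad
  \fix x.M\equiv M[\fix x.M/x].
\]

\begin{definition}
The \emph{guarded base terms} are generated from the symbols of $\Sigma$ and the
variables of first-order type by application and by the following rule. If
$f\in\Sigma$ has arity $m$ and $M_1,\dots,M_m:\iota$ are guarded base terms,
then so is
\[
  \fix x.\lambda y_1\dots y_n.\,f\,M_1\cdots M_m
  \qquad(x:\iota^n\to\iota,\quad y_i:\iota).
\]
The \emph{guarded terms} are generated from symbols, variables and
\emph{closed} guarded base terms by application and abstraction.
\end{definition}

Since the base terms in the last grammar are closed, guardedness is preserved
when a closed guarded term is substituted for a variable.

\begin{definition}
An \emph{atom} $A$ is $\top$ or $p\,M_1\cdots M_n$, where the $M_i:\iota$ are
guarded and have free variables of type $\iota$ only. \emph{Goals} $G$ and
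\emph{clauses} $D$ are given as follows, with $x:\iota$.
\begin{align*}
  G&::=A\mid G\wedge G\mid G\vee G\mid\exists x.G\mid\forall x.G\mid D\to G\\
  D&::=A\mid D\wedge D\mid\forall x.D\mid G\to D
\end{align*}
A \emph{coinduction goal} is a formula that is both a goal and a clause. A
clause is \emph{positive} if no implication occurs in the antecedent of another.
An \emph{$H^g$-formula} is a closed clause
$\forall\vec x.\,A_1\wedge\dots\wedge A_n\to A_0$ with $n\ge0$.
\end{definition}

Every $H^g$-formula is a positive coinduction goal.

\section{Coinductive Uniform Proofs}\label{sec:cup}

CUP extends the uniform proofs of Miller et al.~\cite{MNPS}. Its sequents have
a signature $\Sigma'$, a set $P$ of clauses and a finite set $\Delta$ of
hypotheses. Here $\Sigma'$ extends $\Sigma$ by \emph{eigenvariables}, which are
fresh constants of type $\iota$, and all formulae are closed over $\Sigma'$.
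We omit the prefix $\Sigma';P;\Delta$ from rules that leave it unchanged. Below,
$c\notin\Sigma'$, $i\in\{1,2\}$, and $N:\iota$ is a closed guarded term over
$\Sigma'$. The uniform rules are:
\begin{gather*}
  \frac{\foc{D}A\qquad D\in P\cup\Delta}{\seq A}\ \textsc{Decide}
  \qquad
  \frac{A\equiv A'}{\foc{A'}A}\ \textsc{Initial}
  \qquad
  \frac{}{\seq\top}\ \top R
  \\[6pt]
  \frac{\foc{D}A\qquad\seq G}{\foc{G\to D}A}\ {\to}L
  \qquad
  \frac{\foc{D_i}A}{\foc{D_1\wedge D_2}A}\ {\wedge}L
  \qquad
  \frac{\foc{D[N/x]}A}{\foc{\forall x.D}A}\ \forall L
  \\[6pt]
  \frac{\seq G_1\qquad\seq G_2}{\seq G_1\wedge G_2}\ {\wedge}R
  \qquad
  \frac{\seq G_i}{\seq G_1\vee G_2}\ {\vee}R
  \qquad
  \frac{\seq G[N/x]}{\seq\exists x.G}\ \exists R
  \\[6pt]
  \frac{\Sigma';P,D;\Delta\seq G}{\Sigma';P;\Delta\seq D\to G}\ {\to}R
  \qquad
  \frac{\Sigma',c;P;\Delta\seq G[c/x]}{\Sigma';P;\Delta\seq\forall x.G}\ \forall R
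\end{gather*}
The coinductive rules act on coinduction goals under a \emph{guard} $\grd{-}$.
Only a clause of $P$ can remove the guard.
\begin{gather*}
  \frac{\Sigma;P;\varphi\seq\grd\varphi}{\Sigma;P\coprv\varphi}\ \textsc{Co-fix}
  \qquad
  \frac{\foc{D}A\qquad D\in P}{\seq\grd A}\ \textsc{Decide}\grd{}
  \qquad
  \frac{\seq\grd{\varphi_1}\qquad\seq\grd{\varphi_2}}
       {\seq\grd{\varphi_1\wedge\varphi_2}}\ {\wedge}R\grd{}
  \\[6pt]
  \frac{\Sigma';P;\Delta,\varphi_1\seq\grd{\varphi_2}}
       {\Sigma';P;\Delta\seq\grd{\varphi_1\to\varphi_2}}\ {\to}R\grd{}
  \qquad
  \frac{\Sigma',c;P;\Delta\seq\grd{\varphi[c/x]}}
       {\Sigma';P;\Delta\seq\grd{\forall x.\varphi}}\ \forall R\grd{}
\end{gather*}

The eight logics of~\cite{BKL} share these rules and differ in the formulae they
admit. A proof of an $H^g$-formula from $H^g$-formulae contains only instances
of their subformulae. So, in whichever of the eight logics it is carried out, it
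is a proof in the system above.

\section{Herbrand Models and Soundness}

\subsection{Semantics of Terms}\label{sec:semterms}

This subsection only checks that guarded terms denote trees, compatibly with
substitution and conversion. For ordinary first-order terms that is evident.

Let $T$ be the set of finite and infinite trees over the original signature
$\Sigma$. Let $T_\bot$ be the set of such trees that may also have leaves
$\bot$, ordered by the replacement of these leaves with trees. It is a complete
partial order with least element $\bot$, on which the symbols of $\Sigma$ act as
continuous constructors~\cite{GTWW}. Interpret $\iota$ by $T_\bot$, function
types by continuous functions, and $\mathrm{fix}$ by least fixed points. Every
term $M$ then has a value $\sem M\rho$ in an environment $\rho$, which also
supplies values in $T$ for the eigenvariables. It is standard~\cite{Plo,Gun}
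that
\begin{equation}\label{eq:terms}
  \sem{M[N/x]}\rho=\sem M\rho[x\mapsto\sem N\rho],
  \qquad
  M\equiv N\ \text{ implies }\ \sem M\rho=\sem N\rho .
\end{equation}

\begin{lemma}\label{lem:total}
If $M:\iota$ is guarded and $\rho$ maps its free variables and eigenvariables
into $T$, then $\sem M\rho\in T$.
\end{lemma}

\begin{proof}
Call a tree \emph{$k$-total} if it has no $\bot$ at depth less than $k$. Call a
value of type $\iota^n\to\iota$ \emph{$k$-good} if, for all $j\le k$, it sends
$j$-total arguments to a $j$-total tree. We show by induction on guarded base
terms, for all $k$, that such a term has a $k$-good value whenever its free
variables do. Variables, symbols and applications are immediate. The value $d$
of $\fix x.\lambda\vec y.\,f\,\vec M$ satisfies
\[
  d\,\vec t=f\bigl(\sem{\vec M}\rho[x\mapsto d,\ \vec y\mapsto\vec t\,]\bigr),
\]
where the right side is $\rho(f)\in T$ if $f$ is an eigenvariable. Trivially $d$
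is $0$-good. Suppose that $d$ is $j$-good with $j<k$, and that the $\vec t$ are
$j$-total. By the induction hypothesis the values of $\vec M$ are $j$-total, so
$d\,\vec t$ is $(j+1)$-total. Thus $d$ is $(j+1)$-good, and eventually $k$-good.

Now call a value \emph{total} if it lies in $T$ or, at a function type, sends
total values to total values. Symbols are total, and so are closed guarded base
terms, being $k$-good for all $k$. Induction over application and abstraction
shows that every guarded term is total in a total environment.
\end{proof}

This is the tree that~\cite{BKL} assigns to $M$. There it is specified by two
conditions: if $M$ reduces to $f\,\vec N$, it has root $f$ above the trees of
$\vec N$, and if $M$ reduces to $x$, it is $\rho(x)$. Our value obeys both
by~\eqref{eq:terms}. Evaluating abstractions as set-theoretic functions, as
\cite{BKL} does inside formulae, also gives this tree, by the logical relation
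that is equality on $T$ at type $\iota$.

\subsection{Interpretation of Formulae}\label{sec:semform}

From now on, $\rho$ maps the variables and eigenvariables at hand into $T$. An
\emph{interpretation} $I$ is a set of ground atoms $p(\vec t)$ with $\vec t$ in
$T$. Truth $I,\rho\models\psi$ is defined as usual: $p\,\vec M$ is true if
$p(\sem{\vec M}\rho)\in I$, and quantifiers range over $T$.

\begin{definition}
The set $\Phi^\rho_D(I)$ of ground atoms that a clause $D$ \emph{produces} from
$I$ is given by
\begin{align*}
  \Phi^\rho_\top(I)&=\emptyset,
  &\Phi^\rho_{D_1\wedge D_2}(I)&=\Phi^\rho_{D_1}(I)\cup\Phi^\rho_{D_2}(I),\\
  \Phi^\rho_{p\,\vec M}(I)&=\{p(\sem{\vec M}\rho)\},
  &\Phi^\rho_{\forall x.D}(I)&=\textstyle\bigcup_{t\in T}\Phi^{\rho[x\mapsto t]}_D(I),\\
  &&\Phi^\rho_{G\to D}(I)&=\{a\in\Phi^\rho_D(I)\mid I,\rho\models G\}.
\end{align*}
We put $\Phi^\rho_P(I)=\bigcup_{D\in P}\Phi^\rho_D(I)$, and we drop $\rho$ for
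closed formulae over $\Sigma$.
\end{definition}

For a set $P$ of $H^g$-formulae, $\Phi_P$ is the operator of the introduction
and of~\cite{BKL}.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(i)] $I,\rho\models D$ if and only if $\Phi^\rho_D(I)\subseteq I$.
\item[(ii)] Truth and $\Phi$ depend only on the values of $\rho$ at the free
  variables and eigenvariables of the formula. For closed guarded $N$, both are
  the same for $\psi[N/x]$ at $\rho$ as for $\psi$ at
  $\rho[x\mapsto\sem N\rho]$.
\item[(iii)] If $D$ is positive, then $\Phi^\rho_D$ is monotone.
\end{enumerate}
\end{lemma}

\begin{proof}
Each part is an induction on the formula. In (i), the equations for $\Phi$ match
the truth conditions case by case. In (ii), the atomic case
is~\eqref{eq:terms}, and $\sem N\rho\in T$ by Lemma~\ref{lem:total}. In (iii), an
implication-free antecedent stays true when $I$ grows.
\end{proof}

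Let $P$ be a set of closed positive clauses over $\Sigma$. By the
Knaster--Tarski theorem~\cite{Tar}, $\Phi_P$ has a greatest fixed point $\M_P$,
and $I\subseteq\Phi_P(I)$ implies $I\subseteq\M_P$.

\subsection{Soundness of Coinductive Uniform Proofs}\label{sec:sound}

Apart from \textsc{Co-fix}, every rule is sound in every interpretation, once
its sequents are read as follows.

\begin{lemma}\label{lem:rules}
Suppose that $I,\rho$ satisfies all formulae in $P\cup\Delta$. Then
\[
\begin{array}{llcl}
  \text{(a)}&\Sigma';P;\Delta\seq G
    &\text{implies}& I,\rho\models G,\\[2pt]
  \text{(b)}&\Sigma';P;\Delta\foc{D}A
    &\text{implies}& \Phi^\rho_A(I)\subseteq\Phi^\rho_D(I),\\[2pt]
  \text{(c)}&\Sigma';P;\Delta\seq\grd\varphi
    &\text{implies}& \Phi^\rho_\varphi(I)\subseteq\Phi^\rho_P(I).
\end{array}
\]
\end{lemma}

\begin{proof}
We use induction on the derivation, for all $\rho$, and abbreviate
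$\Phi^\rho_D(I)$ to $\Phi_D$.
\begin{enumerate}
\item[(a)] The six right rules are the usual introduction rules and preserve
  truth, by Lemma~\ref{lem:basic}(ii) in the case of the quantifiers. For
  \textsc{Decide}, the clause $D$ is true, so $\Phi_A\subseteq\Phi_D\subseteq I$
  and $A$ is true, by Lemma~\ref{lem:basic}(i).
\item[(b)] For \textsc{Initial}, $\Phi_A=\Phi_{A'}$ by~\eqref{eq:terms}. For
  ${\wedge}L$ and $\forall L$, we have $\Phi_{D_i}\subseteq\Phi_{D_1\wedge D_2}$
  and, by Lemma~\ref{lem:basic}(ii), $\Phi_{D[N/x]}\subseteq\Phi_{\forall x.D}$.
  For ${\to}L$, the second premise makes $G$ true, so $\Phi_{G\to D}=\Phi_D$.
\item[(c)] For $\textsc{Decide}\grd{}$, we have
  $\Phi_A\subseteq\Phi_D\subseteq\Phi_P$ because $D\in P$. For
  ${\wedge}R\grd{}$, take the union of the two inclusions. For
  $\forall R\grd{}$, apply the induction hypothesis at $\rho[c\mapsto t]$. As $c$
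  is fresh, this gives $\Phi^{\rho[x\mapsto t]}_\varphi(I)\subseteq\Phi_P$ for
  every $t\in T$. For ${\to}R\grd{}$, let $a\in\Phi_{\varphi_1\to\varphi_2}$.
  Then $\varphi_1$ is true, so the induction hypothesis applies to the premise
  and gives $a\in\Phi_{\varphi_2}\subseteq\Phi_P$.\qedhere
\end{enumerate}
\end{proof}

\begin{theorem}\label{thm:main}
Let $P\cup\{\varphi\}$ be a set of closed positive clauses over $\Sigma$, for
instance of $H^g$-formulae. If $\Sigma;P\coprv\varphi$, then
$\M_{P\cup\{\varphi\}}=\M_P$ and $\M_P\models\varphi$.
\end{theorem}

\begin{proof}
Let $X=\M_{P\cup\{\varphi\}}$, so that $X=\Phi_P(X)\cup\Phi_\varphi(X)$. By
Lemma~\ref{lem:basic}(i), $X$ satisfies $P$ and $\varphi$. Hence
Lemma~\ref{lem:rules}(c), applied to the premise of \textsc{Co-fix}, gives
$\Phi_\varphi(X)\subseteq\Phi_P(X)$. Therefore $X=\Phi_P(X)$, and so
$X\subseteq\M_P$. Conversely,
$\M_P=\Phi_P(\M_P)\subseteq\Phi_{P\cup\{\varphi\}}(\M_P)$ gives
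$\M_P\subseteq X$. Thus $\M_P=X\models\varphi$.
\end{proof}

This proves~\eqref{eq:main}. The theorem also covers conjunctions of
$H^g$-formulae, that is, simultaneous coinduction. Since $P\cup\{\varphi\}$ is
again positive, it can be iterated, so proven lemmas may be reused as program
clauses.

Positivity served only to make the operators monotone. It cannot be dropped.

\begin{example}
Let $P=\{r\to p,\ q\to r\}$ and $\varphi=(p\to q)\to r$. After \textsc{Co-fix}
and ${\to}R\grd{}$, the hypotheses are $\varphi$ and $p\to q$, and the goal is
$\grd r$. Resolving against $q\to r$, $p\to q$, $r\to p$ and $\varphi$ in turn
yields the goals $q$, $p$, $r$ and $p\to q$. The last one follows from the
hypothesis $p\to q$, so $\Sigma;P\coprv\varphi$. But no clause of $P$ produces
$q$. Hence $\M_P=\emptyset$, and $\varphi$ is false in $\M_P$.
\end{example}

\section{Coinductive Uniform Proofs and Intuitionistic Logic}\label{sec:later}

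Lemma~\ref{lem:rules} has a syntactic counterpart, which gives the translation
of~\cite[Sec.~4]{BKL}. The target is intuitionistic first-order logic with
conversion and a modality $\later$, governed by
\[
  \frac{\Theta\vdash\psi}{\Theta\vdash\later\psi}\ \textsc{Next}
  \qquad
  \frac{\Theta\vdash\later(\psi\to\chi)}{\Theta\vdash\later\psi\to\later\chi}\ \textsc{Mon}
  \qquad
  \frac{\Theta,\later\psi\vdash\psi}{\Theta\vdash\psi}\ \textsc{L\"ob}.
\]
For a set $P$ of $H^g$-formulae, $\overline P$ results from putting $\later$ in
front of every body atom. In this section $\varphi$ need not be positive, and
its quantifiers may have any type. Eigenvariables become free variables and, as
is implicit in~\cite{BKL}, witness terms are taken to be guarded under this
reading.

\begin{proposition}
If $\Sigma;P\coprv\varphi$, then $\overline P\vdash\varphi$.
\end{proposition}

\begin{proof}
The uniform rules are intuitionistically valid, and $\overline P$ proves each
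clause of $P$ by \textsc{Next}. So $\Sigma';P;\Delta\seq G$ yields
$\overline P,\Delta\vdash G$. Discharging $\Delta$ and applying \textsc{Next}
and \textsc{Mon}, we obtain $\overline P,\later\Delta\vdash\later G$.

We show by induction that $\Sigma';P;\Delta\seq\grd\psi$ implies
$\overline P,\later\Delta\vdash\psi$. The three guarded right rules become
introduction rules, where for ${\to}R\grd{}$ the new hypothesis is first put
under $\later$ by \textsc{Next}. Above $\textsc{Decide}\grd{}$ with goal $A$, a
clause of $P$ is instantiated to $A_1\wedge\dots\wedge A_n\to A_0$, with
$A_0\equiv A$ and uniform proofs of $A_1,\dots,A_n$. The first paragraph gives
$\later A_1,\dots,\later A_n$, and the corresponding clause of $\overline P$
gives $A$.

The premise of \textsc{Co-fix} therefore yields
$\overline P,\later\varphi\vdash\varphi$, and \textsc{L\"ob} concludes.
\end{proof}

\section{Conclusion, Related Work and the Future}

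A guarded proof shows that, in any model of the program and the hypothesis, the
hypothesis produces only what the program produces. Applied to the greatest
fixed point of the enlarged program, this gives soundness and conservativity
together. We have not reproved the semantic results of~\cite{BKL} for the modal
logic, which Theorem~\ref{thm:main} does not need.

\paragraph*{Related Work.}
Komendantskaya and Li~\cite{KL} give what they describe as a simpler version of
the soundness proof of~\cite{BKL}. It treats a narrower class of fixed point
terms, and it too proves soundness before conservativity.

The closest precedent for Lemma~\ref{lem:rules}(c) is due to Farka,
Komendantskaya and Hammond~\cite[Lemma~4]{FKH}. They use a guarded proof to pass
from one finite iterate of $\Phi_P$ to the next, for finite terms and clauses
whose body variables all occur in the head. They also note that an unguarded
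lemma such as $A\to A$ can enlarge the greatest model. Circular
coinduction~\cite{RL} is justified by a similar induction on depth. One could
carry this argument over to CUP with ordinals, or with the tower induction that
Sch\"afer and Smolka~\cite{SS} developed from Pous's companion~\cite{Pou}. That
proof would still need the content of Lemma~\ref{lem:rules}. In addition it
would need the approximants, the fact that each satisfies $P$, and a limit case,
and it would leave conservativity to be shown. In Theorem~\ref{thm:main}, two
inclusions between fixed points replace all of this.

Building a hypothesis into the operator before taking its greatest fixed point
is familiar from parameterised coinduction~\cite{HNDV}, where the hypothesis is
a set of elements. Here it is a clause, so its contribution varies with the
interpretation. We claim no novelty for the elementary lattice reasoning itself.

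\paragraph*{Future Work.}
CUP applies coinduction once, at the root of a proof. The sequent calculus
of~\cite{KRB} allows nested coinduction and cut, and it would be interesting to
adapt the argument to its positive fragment.

\end{document}
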